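# FINITENESS OF EQUILIBRIA OF POINT CHARGES IN A LINEAR FIELD

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A finite set of point masses or charges, placed in an external force field, exerts no net force on a test particle at certain points, called equilibria. Whether there are finitely many equilibria is a basic question about such a system. It was recently answered for charges of one sign in $\mathbb R^3$ with no external field, and for positive masses in the plane with a centrifugal force. These results left open the centrifugal problem in higher dimensions, general linear fields, and charges of both signs.

We prove that positive masses in an arbitrary affine gradient field on $\mathbb R^3$ have finitely many equilibria up to symmetry. In particular, the number is finite unless the masses are collinear. For centrifugal and uniform fields, finiteness up to symmetry holds in every dimension, and one charge may have the opposite sign. As a consequence, with no external field, all noncollinear systems of $n_+$ positive and $n_-$ negative charges in $\mathbb R^3$ have finitely many equilibria if and only if $\min(n_+,n_-)\le 1$. No genericity is assumed.

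## 1. INTRODUCTION

The critical points of the potential $\sum_i q_i/|x-a_i|$ have been studied since Maxwell. Morse and Cairns [10] treated them by Morse theory, and Gabrielov, Novikov, and Shapiro [7] used fewnomial theory to bound their number. Such methods count nondegenerate or isolated critical points, so they leave open the possibility of a curve of equilibria. For charges of one sign in $\mathbb R^3$, this possibility was excluded in 2026 by Enciso and Peralta-Salas [6].

In celestial mechanics one adds a quadratic term to the potential. The critical points of

$$\frac12|x|^2+\sum_{i=1}^n\frac{m_i}{|x-a_i|},\qquad m_i>0, \tag{1.1}$$

are the positions at which an infinitesimal mass may be added to a normalized central configuration. Arustamyan, Cox, Lundberg, Perry, and Rosen [2] studied (1.1) in the plane for arbitrary sites $a_i$, and proved finiteness outside a set of parameters of measure zero. Zolotov [13] bounded the number of isolated critical points of (1.1) in $\mathbb R^d$ and discussed the remaining question of nonisolated ones. Zhou [12] settled that question for all positive masses in the plane. Other quadratic terms are also natural. Uniform rotation in space contributes $\frac12(x_1^2+x_2^2)$, and Hill's tidal approximation contributes $\frac12(3x_1^2-x_3^2)$.

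We settle the finiteness problem for (1.1) in every dimension. In $\mathbb R^3$ we settle it with $\frac12|x|^2$ replaced by any polynomial of degree at most two. We also extend the theorem of [6] to systems with one charge of the opposite sign. In each case the equilibria form finitely many orbits of the symmetry group of the system (Theorem 4.2). The results hold for all kernels $|x|^{-\alpha}$ with $\alpha>0$ rational, and for the logarithmic kernel. Examples show that the conclusion can fail with two charges of each sign, with a cubic external potential, and with a general quadratic potential in $\mathbb R^4$.

The proof has two steps. We first show that the function $\sum_i q_i|x-a_i|^{-\alpha-2}$ is constant along every curve of equilibria, whatever the signs and the linear field. This allows us to treat $|x|^2$ as an independent variable. The resulting function is convex in all directions but at most one, and we show that it has no curve of critical points beyond those caused by symmetry.

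Several of the tools are borrowed. Excluding a continuum by examining the ends of its complexification is the method of Albouy and Kaloshin [1]. Liu and Liu [8] carry it out on a compact Riemann surface by proving that an auxiliary function has no poles. The lift $x\mapsto(x,|x|^2)$ is classical in the theory of Voronoi diagrams [5]. In the fully convex case, our last step is the uniqueness argument familiar from Birch's theorem [3].

Section 2 fixes notation and collects the background we need. Section 3 studies curves of equilibria for charges of arbitrary signs. Section 4 proves the finiteness theorem and gives consequences and examples. Section 5 summarizes the results and records what remains open.

## 2. SOME SEMIALGEBRAIC AND CONVEX GEOMETRY

Here we define the potentials, reduce finiteness to a statement about arcs, and prove a lemma on convex functions. General references are [4] and [11].

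### 2.1 Potentials

Fix $d\ge2$ and a rational number $\alpha\ge0$, and put $\gamma:=1+\alpha/2$. For $s>0$, define

$$f(s):=\begin{cases}s^{-\alpha/2}/\alpha&\text{if }\alpha>0,\\ -\tfrac12\log s&\text{if }\alpha=0.\end{cases}$$

Then $f'(s)=-\frac12s^{-\gamma}$ and $f''(s)>0$, and $f(s)\to+\infty$ as $s\to0$. The Newton and Coulomb potentials correspond to $\alpha=1$.

**Definition 2.1.** A *system* consists of distinct *sites* $a_1,\dots,a_n\in\mathbb R^d$ with $n\ge1$, nonzero real *charges* $q_1,\dots,q_n$, and an *external potential*

$$Q(x)=\tfrac12\langle Ax,x\rangle+\langle b,x\rangle,$$

where $A$ is a real symmetric matrix and $b\in\mathbb R^d$. Its *potential* is

$$V(x):=Q(x)+\sum_{i=1}^nq_if(|x-a_i|^2).$$

An *equilibrium* is a critical point of $V$ in $\mathbb R^d\setminus\{a_1,\dots,a_n\}$. The *symmetry group* $\Gamma$ consists of the isometries of $\mathbb R^d$ that fix every site and preserve $Q$.

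The group $\Gamma$ is compact and acts on the set $Z$ of equilibria. It has at most two elements when the affine span of the sites has dimension at least $d-1$.

Write $\lambda_1\le\dots\le\lambda_d$ for the eigenvalues of $A$, and set

$$s_i:=\langle x-a_i,x-a_i\rangle,\qquad w_i:=q_is_i^{-\gamma},\qquad W:=\sum_{i=1}^nw_i.$$

We call $W$ the *total weight*. A point $x$ is an equilibrium exactly when

$$\sum_{i=1}^nw_i\,(x-a_i)=Ax+b. \tag{2.1}$$

**Example 2.2.** Let $d=3$ and $Q=\frac12|x|^2$, and place a unit charge at the origin. Then (2.1) reads $w_1=1$, so $Z$ is the unit sphere. It is a single orbit of $\Gamma=O(3)$. □

### 2.2 Arcs

A *Nash* map is a real analytic map with semialgebraic graph. Since $\gamma$ is rational, $Z$ is semialgebraic.

**Definition 2.3.** An *arc of equilibria* is a nonconstant Nash map $t\mapsto x(t)$ from an open interval to $Z$.

**Lemma 2.4.** *If every arc of equilibria lies in a single $\Gamma$-orbit, then $Z$ is a finite union of $\Gamma$-orbits.*

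*Proof.* A semialgebraic set is a finite union of Nash submanifolds, each of which is a point or is Nash diffeomorphic to an open cube [4, Proposition 2.9.10]. Two distinct points of an open cube lie on an open segment in that cube. Hence two distinct points of the same piece of $Z$ lie on an arc of equilibria, and each piece is contained in one orbit. ∎

### 2.3 Minimizing Along Slices

Let $E$ be a finite dimensional real vector space, $\xi\colon E\to\mathbb R$ a nonzero linear function, and $\Omega\subset E$ an open convex set. For $r$ in the open interval $\xi(\Omega)$, we call $\Omega_r:=\Omega\cap\xi^{-1}(r)$ a *slice*.

**Lemma 2.5.** *Let $G\colon\Omega\to\mathbb R$ be real analytic and convex. Suppose that $G$ tends to $+\infty$ at every boundary point of $\Omega$, and that its Hessian is everywhere positive definite on $\ker\xi$. If the restriction of $G$ to one slice has a critical point, then its restriction to every slice $\Omega_r$ has exactly one critical point $\zeta(r)$. This point minimizes $G$ on $\Omega_r$, and $\zeta$ is real analytic on $\xi(\Omega)$.*

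*Proof.* The function $G$ is strictly convex on each slice, so a critical point on a slice is the unique minimum there. Suppose that $z_0\in\Omega_{r_0}$ is such a point.

For $c\ge G(z_0)$, the set $S_c:=\{z\in\Omega\mid G(z)\le c\}$ is closed in $E$, is convex, and contains $z_0$. It contains no ray that starts at $z_0$ and has direction in $\ker\xi$, since $G$ would grow at least linearly along that ray.

An unbounded closed convex set contains a ray. A closed convex set that contains a ray also contains the parallel ray from each of its points [11, Theorems 8.3 and 8.4]. It follows that $S_c\cap\Omega_r$ is compact for every $r$, so $G$ attains a minimum on every slice. The analytic implicit function theorem shows that $\zeta$ is analytic. ∎

## 3. CURVES OF EQUILIBRIA

In this section the signs of the charges and the matrix $A$ are arbitrary. We attach a compact Riemann surface to an arc of equilibria and show that the total weight has no poles on it.

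### 3.1 The Riemann Surface of an Arc

Fix an arc of equilibria. Along it, $x_1,\dots,x_d,w_1,\dots,w_n$ are analytic functions of $t$ that are algebraic over $\mathbb C(t)$, and they are not all constant. They therefore generate a field of transcendence degree one over $\mathbb C$. This is the field of meromorphic functions on a compact connected Riemann surface $X$.

Extend $\langle\ ,\ \rangle$ to a complex *bilinear* form on $\mathbb C^d$. Then (2.1) is an identity of meromorphic functions on $X$. So is $(w_i/q_i)^ms_i^{m\gamma}=1$, where $m$ is a positive integer with $m\gamma\in\mathbb Z$. At each $P\in X$ we thus have

$$\operatorname{ord}_Pw_i=-\gamma\operatorname{ord}_Ps_i. \tag{3.1}$$

We call a function or a vector *regular* at $P$ if it has no pole there.

The individual weights $w_i$ may have poles. We will see that the sites whose weights have a pole at a given point lie in a real hyperplane. The component of (2.1) normal to that hyperplane involves those weights only through their sum.

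**Lemma 3.1.** *If $x$ is regular at $P$, then $W$ is regular at $P$.*

*Proof.* Write $x(P)=u+\sqrt{-1}\,v$ with $u,v\in\mathbb R^d$, and let $J:=\{j\mid s_j(P)=0\}$. By (3.1), $w_i$ is regular at $P$ for $i\notin J$, so we may assume that $J\ne\emptyset$. For $j\in J$, the real and imaginary parts of $s_j(P)=0$ give

$$|u-a_j|=|v|,\qquad\langle a_j,v\rangle=\langle u,v\rangle. \tag{3.2}$$

By (2.1), the vector $F:=\sum_{j\in J}w_j(x-a_j)$ is regular at $P$.

Suppose that $v=0$. Then $u=a_j$ for $j\in J$, so $J$ has a single element $j$. The function $\langle F,F\rangle=w_j^2s_j$ then has order $(1-2\gamma)\operatorname{ord}_Ps_j<0$, a contradiction.

Hence $v\neq0$. By (3.2),

$$\langle F,v\rangle=\langle x-u,v\rangle\sum_{j\in J}w_j.$$

The first factor on the right has the nonzero value $\sqrt{-1}\,|v|^2$ at $P$. So $\sum_{j\in J}w_j$ is regular at $P$, and therefore $W$ is too. ∎

Now let $P$ be a pole of $x$. In a local coordinate $\tau$ centered at $P$, write

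$$x=\tau^{-k}\bigl(\delta+O(\tau)\bigr),\qquad k\ge1,\quad 0\ne\delta\in\mathbb C^d.$$

Let $I:=\{i\mid s_i\text{ is regular at }P\}$. By (3.1), $w_i(P)=0$ for $i\notin I$. Let $L\subset\mathbb R^d$ be the span of the differences $a_i-a_j$ with $i,j\in I$. Choose a site $a_*$ with index in $I$. If $I$ is empty, put $L:=0$ and $a_*:=0$.

The function $s_i-s_j$ differs from $-2\langle x,a_i-a_j\rangle$ by a constant. Hence

$$\langle x,\ell\rangle\text{ is regular at }P\text{ for every }\ell\in L. \tag{3.3}$$

In particular, $\delta$ is orthogonal to $L$. Since $L$ is real, $\bar\delta$ is also orthogonal to $L$.

Rewrite the left side of (2.1) as $W(x-a_*)-\sum_iw_i(a_i-a_*)$. For every $\eta\in\mathbb C^d$ orthogonal to $L$, we obtain

$$W\langle x-a_*,\eta\rangle=\langle Ax+b,\eta\rangle+\sum_{i\notin I}w_i\langle a_i-a_*,\eta\rangle. \tag{3.4}$$

The last sum vanishes at $P$.

**Lemma 3.2.** *If $P$ is a pole of $x$, then $W$ is regular at $P$ and*

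$$W(P)=\frac{\langle A\delta,\bar\delta\rangle}{\langle\delta,\bar\delta\rangle}.$$

*Proof.* Take $\eta=\bar\delta$ in (3.4) and multiply by $\tau^k$. The coefficient of $W$ becomes $\langle\delta,\bar\delta\rangle+O(\tau)$, where $\langle\delta,\bar\delta\rangle>0$. The right side becomes $\langle A\delta,\bar\delta\rangle+O(\tau)$. ∎

### 3.2 The Total Weight

We combine the two lemmas and identify the resulting constant.

**Theorem 3.3.** *Along any arc of equilibria, $W$ is equal to a real constant $\lambda$. Moreover:*

1. *If $\lambda\ne0$, then $\lambda_2\le\lambda\le\lambda_{d-1}$.*
2. *If $A=\kappa\,\mathrm{Id}$ is scalar, then $\lambda=\kappa$ and $Q$ is constant along the arc.*

*Proof.* By Lemmas 3.1 and 3.2, $W$ is holomorphic on the compact surface $X$, so it is a constant $\lambda$. This constant is real because $W$ is real along the arc. As $x$ is nonconstant, it has a pole. Let $P$ be any pole, and keep the notation above. Note that $I=\emptyset$ forces $\lambda=W(P)=0$.

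Suppose that $\lambda\ne0$. Then some $s_i$ is regular at $P$, and its coefficient of $\tau^{-2k}$ gives $\langle\delta,\delta\rangle=0$. So the real and imaginary parts of $\delta$ are orthogonal and have the same nonzero length. They span a plane $\Pi\subset\mathbb R^d$.

Put $B:=A-\lambda\,\mathrm{Id}$. The coefficients of $\tau^{-k}$ in (3.4), for $\eta=\delta$ and $\eta=\bar\delta$, give

$$\langle B\delta,\delta\rangle=\langle B\delta,\bar\delta\rangle=0.$$

Thus the quadratic form of $B$ vanishes on $\Pi$. A subspace on which this form is definite meets $\Pi$ only in $0$. Hence $B$ has at most $d-2$ negative eigenvalues and at most $d-2$ positive eigenvalues. This proves (1).

Now suppose that $A=\kappa\,\mathrm{Id}$. Lemma 3.2 gives $\lambda=\kappa$. The terms containing $x$ in (3.4) cancel, and evaluating at $P$ shows that $\kappa a_*+b\in L$. We have

$$Q(x)=\tfrac\kappa2\langle x-a_*,x-a_*\rangle+\langle\kappa a_*+b,x\rangle-\tfrac\kappa2|a_*|^2.$$

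The first term is regular at $P$ if $I\neq\emptyset$, and it is zero if $I=\emptyset$. The second is regular by (3.3). Therefore $Q(x)$ has no poles on $X$, and it is constant. ∎

By (2), in a nonzero uniform field every arc of equilibria lies in a hyperplane perpendicular to the field. In a centrifugal field, as in (1.1), every arc lies on a sphere about the center. Both statements hold for charges of arbitrary signs.

## 4. FINITENESS OF EQUILIBRIA

Theorem 3.3 supplies one equation beyond (2.1). We interpret it as criticality with respect to an additional variable, and then use convexity.

### 4.1 The Lifted Potential

Fix an arc of equilibria with total weight $\lambda$, and put $B:=A-\lambda\,\mathrm{Id}$. For $(x,\rho)\in\mathbb R^d\times\mathbb R$, consider the affine functions

$$\sigma_i(x,\rho):=\rho-2\langle a_i,x\rangle+|a_i|^2.$$

On the open convex set where they are all positive, define the *lifted potential*

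$$\Phi(x,\rho):=\sum_{i=1}^nq_if(\sigma_i)+\tfrac12\langle Bx,x\rangle+\langle b,x\rangle+\tfrac\lambda2\rho.$$

Then $\sigma_i(x,|x|^2)=s_i$ and $\Phi(x,|x|^2)=V(x)$. The Hessian of $\Phi$, evaluated on a vector $(\dot x,\dot\rho)$, is

$$\sum_{i=1}^nq_if''(\sigma_i)\bigl(\dot\rho-2\langle a_i,\dot x\rangle\bigr)^2+\langle B\dot x,\dot x\rangle. \tag{4.1}$$

**Lemma 4.1.** *For each point $x$ of the arc, $(x,|x|^2)$ is a critical point of $\Phi$.*

*Proof.* At this point,

$$\partial_\rho\Phi=\tfrac12(\lambda-W),\qquad\nabla_x\Phi=\sum_iw_ia_i+Bx+b. \tag{4.2}$$

The first expression vanishes by Theorem 3.3. Since $W=\lambda$, the second vanishes by (2.1). ∎

### 4.2 The Finiteness Theorem

We can now prove our main result.

**Theorem 4.2.** *Suppose that a system satisfies one of the following conditions.*

*(a) All charges are positive and $\lambda_{d-1}\le\lambda_2$. The inequality holds for every $A$ when $d\le3$.*

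*(b) At most one charge is negative and $A$ is scalar, possibly zero.*

*Then every arc of equilibria lies in one $\Gamma$-orbit, and the equilibria form finitely many $\Gamma$-orbits. In particular, there are finitely many equilibria if the affine span of the sites has dimension at least $d-1$.*

*Proof.* By Lemma 2.4, it suffices to prove the statement about arcs. If there is a negative charge, label it $q_1$. Translate so that $a_1=0$. This changes $b$ and adds a constant to $V$, but it does not change $A$.

Fix an arc $x(t)$, with $\lambda$, $B$, and $\Phi$ as above, and let

$$K:=\ker B\cap\{a_1,\dots,a_n\}^\perp.$$

Pairing the second expression in (4.2) with vectors of $K$ shows that $b\perp K$. This has two consequences. First, the group $O(K)$, acting trivially on $K^\perp$, is contained in $\Gamma$. Second, $\Phi$ is invariant under translation of $x$ by vectors of $K$.

From now on we restrict $\Phi$ to $E:=K^\perp\times\mathbb R$. Let $\pi$ be the orthogonal projection onto $K^\perp$. By Lemma 4.1,

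$$z(t):=\bigl(\pi x(t),\,|x(t)|^2\bigr)$$

is a path of critical points of $\Phi$, and so $\Phi(z(t))$ is constant. We will show that $z(t)$ is constant. This means that the arc lies in one $O(K)$-orbit, which completes the proof.

Under (a), we have $\lambda=W>0$. Theorem 3.3 gives $\lambda\le\lambda_{d-1}\le\lambda_2$, so $B$ has at most one negative eigenvalue, counted with multiplicity. Under (b), the same theorem gives $B=0$. There are thus three cases.

*Case 1: All charges are positive and $B$ is positive semidefinite.* Every term of (4.1) is nonnegative. Suppose that all of them vanish on $(\dot x,\dot\rho)\in E$. The term with $i=1$ gives $\dot\rho=0$. The remaining terms give $\dot x\in K$, so $\dot x=0$. Hence $\Phi$ is strictly convex and has at most one critical point. So $z(t)$ is constant.

In the other two cases we apply Lemma 2.5 to a convex function $G$ that differs from $\Phi$ by a function of $\xi$ alone. Each $z(t)$ is then a critical point of $G$ on its slice.

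*Case 2: All charges are positive and $B$ has one negative eigenvalue $-\mu$.* Let $e$ be a corresponding unit eigenvector, so that $e\in K^\perp$. Put

$$\xi:=\langle e,x\rangle,\qquad\Omega:=\{z\in E\mid\sigma_1,\dots,\sigma_n>0\},\qquad G:=\Phi+\tfrac\mu2\xi^2.$$

The function $G$ is convex and tends to $+\infty$ at the boundary points of $\Omega$. The matrix $B$ preserves $e^\perp$ and is positive semidefinite there. The argument of Case 1 therefore shows that the Hessian of $G$ is positive definite on $\ker\xi$.

Let $C:=2\max_i|a_i|$. For every $r\in\mathbb R$, the point $(re,1+C|r|)$ satisfies $\sigma_i\ge1$ for all $i$. Hence $\xi(\Omega)=\mathbb R$. By Lemma 2.5, the function $\varphi(r):=\Phi(\zeta(r))$ is analytic on $\mathbb R$ and is the minimum of $\Phi$ on $\Omega_r$. Since $f$ is decreasing,

$$\varphi(r)\le\Phi(re,1+C|r|)\le f(1)\sum_iq_i-\tfrac\mu2r^2+r\langle b,e\rangle+\tfrac\lambda2(1+C|r|).$$

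So $\varphi(r)\to-\infty$ as $r\to\infty$.

*Case 3: The charge $q_1$ is negative and $B=0$.* Here $\sigma_1=\rho$. Put

$$\xi:=\rho,\qquad\Omega:=\{z\in E\mid\sigma_2,\dots,\sigma_n>0\},\qquad G:=\sum_{i\ge2}q_if(\sigma_i)+\langle b,x\rangle+\tfrac\lambda2\rho.$$

Then $\Phi=G+q_1f(\rho)$ for $\rho>0$. Again $G$ is convex and tends to $+\infty$ at the boundary points of $\Omega$. Its Hessian on $\ker\xi$ is $4\sum_{i\ge2}q_if''(\sigma_i)\langle a_i,\dot x\rangle^2$. This is positive definite because $a_2,\dots,a_n$ span $K^\perp$.

For every $r>0$, the point $(0,r)$ lies in $\Omega$. By Lemma 2.5, $\varphi(r):=\Phi(\zeta(r))$ is analytic on $(0,\infty)$, and

$$\varphi(r)\le\Phi(0,r)=q_1f(r)+\sum_{i\ge2}q_if(r+|a_i|^2)+\tfrac\lambda2r.$$

Since $q_1<0$ and $a_i\ne0$ for $i\ge2$, we get $\varphi(r)\to-\infty$ as $r\to0$.

We finish Cases 2 and 3 together. In both, $\varphi$ is a nonconstant analytic function on an interval, so its level sets are discrete. Uniqueness in Lemma 2.5 gives $z(t)=\zeta(\xi(z(t)))$. Hence $\varphi(\xi(z(t)))=\Phi(z(t))$ is constant. The continuous function $\xi(z(t))$ must then be constant, and so is $z(t)$. ∎

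### 4.3 Consequences and Examples

We first state the result for Newtonian masses, with a uniform bound. As in [13], the bound comes from the Thom–Milnor theorem.

**Corollary 4.3.** *Let $m_1,\dots,m_n>0$, and let $a_1,\dots,a_n$ be distinct points.*

1. *If the $a_i\in\mathbb R^3$ are not collinear and $Q$ is any real polynomial of degree at most two, then $Q(x)+\sum_im_i/|x-a_i|$ has at most $4\cdot7^{n+2}$ critical points.*
2. *If the $a_i\in\mathbb R^d$ have linear span of dimension at least $d-1$, then the potential (1.1) has at most $4\cdot7^{n+d-1}$ critical points.*

*Proof.* In both cases $\Gamma$ is finite. In (2), this is because an isometry preserving $|x|^2$ fixes the origin. So $Z$ is finite by Theorem 4.2.

Consider the real algebraic set in $\mathbb R^{d+n}$ defined by

$$u_i^2|x-a_i|^2=1\quad(1\le i\le n),\qquad\sum_im_iu_i^3(x-a_i)=\nabla Q(x).$$

The part where all $u_i$ are positive is open and closed in this set, and it is homeomorphic to $Z$. A subset of $\mathbb R^N$ defined by polynomial equations of degree at most $D$ has at most $D(2D-1)^{N-1}$ connected components [9]. Take $D=4$ and $N=d+n$. ∎

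The next two examples concern the hypotheses on the external potential.

**Example 4.4.** A cubic term cannot be allowed in Theorem 4.2. On $\mathbb R^3$, consider

$$\frac1{|x|}+\frac12|x|^2+x_1x_3^2.$$

The gradient of $x_1x_3^2$ vanishes on the plane $x_3=0$. By Example 2.2, the unit circle in that plane consists of critical points. However, only finitely many orthogonal maps preserve $x_1x_3^2$. □

**Example 4.5.** The eigenvalue condition in (a) cannot be dropped. Let $d=4$, $\alpha=0$, $b=0$, and $A=\operatorname{diag}(1,1,\frac52,\frac32)$. Place unit charges at

$$a_1=(1,0,1,0),\quad a_2=(-1,0,1,0),\quad a_3=(0,1,-1,0),\quad a_4=(0,-1,-1,0).$$

These affinely span a hyperplane, so $\Gamma$ is finite. For $|x_3|$ small, the equations

$$4x_1^2=(3-2x_3)^2-8,\qquad4x_2^2=(3+2x_3)^2-8,\qquad x_4^2=\tfrac12-3x_3^2$$

define a real curve. On it we have $|x|=1$ and

$$s_{1,2}=3\mp2x_1-2x_3,\qquad s_{3,4}=3\mp2x_2+2x_3,\qquad s_1s_2=s_3s_4=8.$$

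So $(w_1,w_2,w_3,w_4)=\frac18(s_2,s_1,s_4,s_3)$. This gives $W=\frac32$ and $\sum_iw_ia_i=(\frac12x_1,\frac12x_2,-x_3,0)$. Hence $Wx-\sum_iw_ia_i=Ax$, and the curve consists of equilibria. □

We turn to charges of both signs with no external field. The case $\min(n_+,n_-)=0$ of the next statement, for the Coulomb kernel, is the theorem of [6].

**Corollary 4.6.** *Let $d=3$ and $Q=0$, and fix nonnegative integers $n_+,n_-$ with $n_++n_-\ge3$. Every noncollinear system of $n_+$ positive and $n_-$ negative charges has finitely many equilibria if and only if $\min(n_+,n_-)\le1$.*

*Proof.* Changing the signs of all charges does not change the equilibria. So sufficiency follows from Theorem 4.2(b).

For necessity, we adapt the familiar example of alternating charges at the vertices of a square. Let $n_+,n_-\ge2$. On one circle, choose two disjoint sets of $n_+$ and $n_-$ equally spaced points. Put charge $1/n_+$ at each point of the first set and charge $-1/n_-$ at each point of the second. Then $\sum_iq_i=0$ and $\sum_iq_ia_i=0$. All $s_i$ agree on the axis of the circle, so (2.1) holds on the entire axis. ∎

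The Kelvin transform extends this to some curves in the first case where finiteness fails. Note that $V$ is constant along an arc of equilibria.

**Corollary 4.7.** *Let $d=3$, $\alpha>0$, and $Q=0$, and suppose that exactly two charges are negative. If $V\le0$ along an arc of equilibria, then the arc lies on a line or circle, and the sites are collinear or concyclic. This applies to every unbounded arc.*

*Proof.* Let $c\le0$ be the value of $V$ on the arc. An unbounded arc has $c=0$, since $V$ tends to $0$ at infinity.

Assume that $q_1<0$ and $a_1=0$, and write $x^*:=x/|x|^2$. For $i\ge2$ we have $|x-a_i|=|x|\,|a_i|\,|x^*-a_i^*|$. Therefore

$$|x|^\alpha\bigl(V(x)-c\bigr)=\frac{q_1}\alpha+\sum_{i\ge2}q_i|a_i|^{-\alpha}f(|x^*-a_i^*|^2)-\alpha c\,f(|x^*|^2).$$

The left side has zero gradient along the arc. Up to a constant, the right side is the potential in $x^*$ of a system with exactly one negative charge. This system has at least two sites, since a single charge has no equilibria.

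By Theorem 4.2, the inverted arc lies in one orbit of the symmetry group of the new system. That group is then infinite, so the new sites lie on a line and the orbit is a circle. Inverting again proves both claims. ∎

## 5. SUMMARY AND FUTURE WORK

### 5.1 Summary

Theorem 3.3 shows that the total weight is constant along every arc of equilibria, for arbitrary charges and any quadratic external potential. The arc therefore lifts to a curve of critical points in one more variable. Theorem 4.2 uses convexity to exclude all such curves not caused by symmetry. It settles the finiteness problem for positive masses with a centrifugal force in every dimension, and with any affine gradient field in $\mathbb R^3$. Corollary 4.6 determines the sign patterns that guarantee finiteness in $\mathbb R^3$ with no external field.

### 5.2 Future Work

Example 4.5 uses the logarithmic kernel. We do not know whether positive Newtonian masses in a general quadratic potential on $\mathbb R^d$, $d\ge4$, can have infinitely many orbits of equilibria.

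With at least two charges of each sign and no external field, we have not classified the curves of equilibria in $\mathbb R^3$. It is natural to ask whether they are always lines or circles. By Corollary 4.7, the first case left open here is a bounded curve with positive potential in a system with two negative charges. The slice argument then produces a function of two variables, whose nonconstancy does not exclude a curve of critical points.
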